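\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry, amssymb, mathtools, parskip}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Lead}{Lead}
\DeclareMathOperator{\Span}{span}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{sameAgain}{Lemma \ref*{lem:same}}
\newtheorem*{diffAgain}{Lemma \ref*{lem:diff}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The slice rank threshold for Restricted Progressions in $\F_q^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

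\begin{document}

\begin{abstract}
Green has suggested that a subset of $\F_q^n$ with no three-term progression whose difference lies in $\{0,1\}^n\setminus\{0\}$ must be exponentially sparse. Conlon, Fox and Pham proved this by the slice rank method for differences in $S^n$ with $|S|>(q+1)/2$, and asked for a wider range. We show that their threshold is the exact limit of the method, for every odd prime power $q$. In particular, if $q$ is prime and $|S|\leq(q+1)/2$, then every tensor, over any field, that is supported on these progressions and is nonzero along the diagonal has slice rank $q^n$. We also obtain a power saving in a problem subject to the same obstruction: for every odd prime $p$, a subset of $\F_p^n$ with no progression whose difference has first nonzero coordinate $1$ has size at most $(p-c_p)^n$, where $c_p>0$. Both results come from a sharp inequality for Strassen's support functional. Green's question itself remains open.
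\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Three-term progressions} \

Building on the work of Croot, Lev and Pach \cite{CLP}, Ellenberg and Gijswijt \cite{EG} showed that for odd $q$ a subset of $\F_q^n$ with no nontrivial three-term progression has at most $q^{(1-\ep_q)n}$ elements. Tao \cite{Tao} recast their proof in terms of the \emph{slice rank} of a function $T(x,y,z)$. This is the least number of terms of the forms $f(x)g(y,z)$, $f(y)g(x,z)$ and $f(z)g(x,y)$ that sum to $T$.

The method applies to any set of differences $D\subseteq\F_q^n$ containing $0$. Call a function $T$ on $(\F_q^n)^3$, with values in some field, \emph{admissible for $D$} if $T(x,x,x)\neq0$ for all $x$, and $T$ vanishes outside the triples $(x,x+d,x+2d)$ with $d\in D$. If $A$ contains no progression with difference in $D\setminus\{0\}$, then such a $T$ is diagonal on $A^3$. Tao's lemma then bounds $|A|$ by the slice rank of $T$.

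\subsection{Restricted differences} \

We are interested in $D=S^n$, where $0\in S\subseteq\F_q$. Bhangale, Khot and Minzer \cite{BKM} gave the first bounds with a fixed number of iterated logarithms for $S=\{0,1,2\}$. With Liu \cite{BKLM}, they reached $S=\{0,1\}$, obtaining density $O((\log\log\log n)^{-c})$. Green \cite{Green} has suggested that a power saving may hold in this case too. Recently, Conlon, Fox and Pham \cite{CFP} proved a power saving whenever $|S|>(q+1)/2$. When $q=p$ is prime, they use, up to a change of variable, the admissible polynomial
\begin{equation}\label{eq:CFP}
    P_S(x,y,z)=\prod_{j=1}^n\Big[\big(1-(x_j-2y_j+z_j)^{p-1}\big)\prod_{s\in\F_p\setminus S}(y_j-x_j-s)\Big].
\end{equation}
Their bound is $|A|\leq\Gamma(|S|)^n$, where for $1\leq\sigma\leq p$ we put
\begin{equation}\label{eq:Gamma}
    \tau(\sigma)\coloneqq\frac{2p-1-\sigma}{3},\qquad
    \Gamma(\sigma)\coloneqq\min_{t\geq0}\ e^{t\tau(\sigma)}\sum_{j=0}^{p-1}e^{-tj}.
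\end{equation}
Here $\Gamma(p)$ is the Ellenberg--Gijswijt constant, and $\Gamma(\sigma)<p$ exactly when $\sigma>(p+1)/2$. Problem 1 of \cite{CFP} asks for a wider range of $|S|$, and singles out $|S|=(q+1)/2$ as already interesting.

It is natural to hope that a better admissible function would do this, since its values on the allowed progressions may be chosen freely. Buci\'c, He and Lee \cite{BHL} used just this freedom to prove the Erd\H{o}s--Szemer\'edi sunflower conjecture. Costa and Della Fiore \cite{CDF} improved their bound by replacing each scalar entry with a tensor.

\subsection{Main results} \

Our first result settles whether the slice rank method can widen the range.

\begin{theorem}\label{thm:threshold}
    Let $q$ be an odd prime power. There is a set $S\subseteq\F_q$, with $\{0,1\}\subseteq S$ and $|S|=(q+1)/2$, such that for every $n\geq1$, every function admissible for $S^n$, over any field, has slice rank $q^n$. If $q$ is prime, this conclusion holds for every $S$ with $0\in S$ and $|S|\leq(q+1)/2$.
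\end{theorem}

The second result is a new power saving. The \emph{leading digit} of a nonzero vector in $\F_p^n$ is its first nonzero coordinate.

\begin{theorem}\label{thm:leading}
    Let $p$ be an odd prime, let $0\in S\subseteq\F_p$ with $|S|>(p+1)/2$, and let $C\subseteq S\setminus\{0\}$ be nonempty. Suppose that $A\subseteq\F_p^n$ contains no progression $x,x+d,x+2d$ in which $d\in S^n\setminus\{0\}$ has leading digit in $C$. Then
    \begin{align*}
        \frac{|A|}{p^n}\leq\gamma^n,\qquad\text{where}\quad\gamma=\frac{\Gamma(|S|)}{\Gamma(|S|-|C|)}<1.
    \end{align*}
\end{theorem}

For prime fields, the theorem of Conlon, Fox and Pham is the case $C=S\setminus\{0\}$. Theorem \ref{thm:leading} gives their bound, with the same constant, as soon as $|S|-|C|\leq(p+1)/2$. It gives a power saving even when $C$ is a single digit.

Taking $S=\F_p$ and $C=\{1\}$, we see that a set of polynomials of degree less than $n$ over $\F_p$ with no progression of \emph{monic} difference is exponentially sparse. Every nonzero vector in $\{0,1\}^n$ has leading digit $1$, so this confirms one consequence of Green's suggestion. For $p=3$ it is the cap set theorem. For $p\geq5$ we know of no earlier power saving. Reversing a progression changes the sign of $d$, so one may also take $C=\{1,-1\}$ here. When $p=5$, forbidding monic differences alone therefore yields the Ellenberg--Gijswijt bound $\Gamma(5)^n<4.47^n$.

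\begin{remark}[The scope of the theorems]\label{rem:scope} \
    \begin{enumerate}
        \item[(a)] We do not decide whether sets avoiding all differences in $S^n\setminus\{0\}$ are exponentially sparse when $2\leq|S|\leq(q+1)/2$. As statements about sets, Green's suggestion and Problem 1 of \cite{CFP} remain open. Theorem \ref{thm:threshold} shows that the slice rank of an admissible function cannot resolve them.
        \item[(b)] The same obstruction applies to monic differences: every function admissible for that problem has slice rank $p^n$, by Proposition \ref{prop:full}. The proof of Theorem \ref{thm:leading} avoids it by using a function that is \emph{not} diagonal on $A^3$.
    \end{enumerate}
\end{remark}

\subsection{The support functional of Strassen} \

Both theorems rest on an inequality for the upper support functional of Strassen \cite{Strassen}, with equal weights on the three factors. We take its dual form, as in \cite[Section 3.1]{CDF}, as the definition. Let $K$ be an algebraically closed field, and let $V_1,V_2,V_3$ be finite-dimensional vector spaces over $K$.

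\begin{definition}\label{def:weighting}
    A \emph{weighting} of $T\in V_1\otimes V_2\otimes V_3$ consists of a basis of each $V_i$ and a real weight $\la(b)$ for each basis vector $b$, such that
    \begin{equation}\label{eq:weighting}
        \la(b_1)+\la(b_2)+\la(b_3)\geq0
    \end{equation}
    whenever $b_1\otimes b_2\otimes b_3$ has nonzero coefficient in $T$. Its \emph{cost} is $\cost(\la)\coloneqq\frac13\sum_be^{\la(b)}$, the sum running over all three bases. We write $\Phi(T)$ for the infimum of the costs of all weightings of $T$.
\end{definition}

\begin{definition}
    A \emph{block tensor on $\F_p^n$} is a tensor $T\in V_1\otimes V_2\otimes V_3$ together with decompositions $V_i=\bigoplus_{x\in\F_p^n}V_{i,x}$, in which summands may be zero. Let $T_{x,y,z}$ be its component in $V_{1,x}\otimes V_{2,y}\otimes V_{3,z}$, and put $T_x\coloneqq T_{x,x,x}$. We say that $T$ \emph{has differences in $D$} if $T_{x,y,z}=0$ unless $(y,z)=(x+d,x+2d)$ for some $d\in D$.
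\end{definition}

For $0\in S\subseteq\F_p$, let $\Lead_n(S)$ consist of $0$ and all vectors of $\F_p^n$ with leading digit in $S$. Note that $S^n\subseteq\Lead_n(S)$.

\begin{theorem}\label{thm:block}
    Let $p$ be an odd prime, and let $0\in S\subseteq\F_p$. Every block tensor $T$ on $\F_p^n$ with differences in $\Lead_n(S)$ satisfies
    \begin{align*}
        \Phi(T)\geq\Big(\frac{\Gamma(|S|)}{p}\Big)^n\sum_{x\in\F_p^n}\Phi(T_x).
    \end{align*}
\end{theorem}

In characteristic $p$, equality holds for $T=P_S$, by Lemma \ref{lem:basic}(a) and (c). So the constant is sharp for every $p$, $S$ and $n$. It follows that neither other admissible functions nor tensor-valued entries, as in \cite{CDF}, can improve the exponent of Conlon, Fox and Pham by way of $\Phi$.

\subsection{Existing lower bounds for these tensors} \

Two special cases of Theorem \ref{thm:threshold} can be read off from earlier work.
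\begin{itemize}
    \item For $|S|=2$ the support is \emph{tight}: the points can be given distinct integer labels in each factor so that the labels sum to zero on the support. The results of Strassen \cite{Strassen} and of Sawin and Tao \cite{ST} then apply. Already for $S=\{0,1,2\}$ there is no such labelling; see \cite{Minzer}.
    \item Over $\mathbb{C}$ one can use the theory of \emph{free} tensors \cite{CVZ}, because any two terms of a progression determine the third. That argument takes no account of $|S|$, so it cannot carry over to characteristic $p$, where the conclusion is false above the threshold.
\end{itemize}
The substantial case is thus $|S|\geq3$ in characteristic $p$, which is where the polynomial method operates. For the single tensor $P_{\F_p}$, the sharpness of the constant $\Gamma(p)$ is due to Kleinberg, Sawin and Speyer \cite{KSS}, using a lemma proved by Norin and by Pebody. The result closest in spirit to Theorem \ref{thm:block} is the quasi-additivity inequality of \cite[Theorem 3.1]{CDF}. It bounds $\Phi$ from below in terms of two diagonal blocks, under a different vanishing hypothesis.

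\subsection{Outline of the proof} \

We deform an arbitrary weighting into one that respects the blocks, keeping track of its cost.

\emph{Step 1: one coordinate (Section \ref{sec:reduction}).} By induction we may take $n=1$. A weighting whose basis vectors lie in the spaces $V_{i,x}$ restricts to a weighting of each $T_x$. It is therefore enough to find such a weighting of small cost.

\emph{Step 2: characteristic $p$ (Section \ref{sec:same}).} Multiplication by the coordinate lowers weights by at most some $\de$, and we want $\de=0$. While $\de>0$, the lowest-order part of this operator is nilpotent, so it splits the basis into Jordan chains. A lemma on powers of four linear forms shows that the entries of $T$ of weight zero lie far along these chains. This leaves room to flatten the weights on each chain, which decreases $\de$. On the way to $\de=0$ the cost grows by a factor of at most $p/\Gamma(|S|)$, up to an arbitrarily small error.

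\emph{Step 3: other characteristics (Section \ref{sec:diff}).} Here a character of $\F_p$ gives a diagonalizable symmetry of $T$. By convexity, a cheapest weighting respects this symmetry, and nothing is lost.

\emph{Step 4: the applications (Section \ref{sec:proofs}).} For Theorem \ref{thm:threshold}, any saving in slice rank would give a saving in $\Phi$. For Theorem \ref{thm:leading}, we restrict $P_S$ to $A^3$ and compare the bound from its degree with Theorem \ref{thm:block}.

\section{Notation and Background}\label{sec:notation}

\emph{Conventions.} Throughout, $p$ is an odd prime and $K$ is algebraically closed. For $A\subseteq\F_p^n$, a function $T\colon A^3\to K$ is regarded as a block tensor with $V_i=K^A$. The space $V_{i,x}$ is spanned by the indicator of $x$ if $x\in A$, and is zero otherwise. We keep bases ordered, so that the weights form a vector $\la$ in a fixed Euclidean space.

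We begin with the constants \eqref{eq:Gamma}. For an integer $a\geq1$ and $t\geq0$, let
\begin{align*}
    m_a(t)\coloneqq\frac{\sum_{j=0}^{a-1}je^{-tj}}{\sum_{j=0}^{a-1}e^{-tj}},\qquad
    g_\sigma(t)\coloneqq\max\{0,\ m_p(t)-\tau(\sigma)\}.
\end{align*}
The mean $m_a(t)$ is nonincreasing in $t$, since its derivative is minus a variance. It is nondecreasing in $a$, and $m_a(0)=(a-1)/2$.

\begin{lemma}\label{lem:Gamma}
    For $1\leq\sigma\leq p$ we have $\int_0^\infty g_\sigma(t)\,dt=\log(p/\Gamma(\sigma))$. If $\sigma\leq(p+1)/2$, then $\Gamma(\sigma)=p$. If $\sigma>(p+1)/2$, then $\Gamma(\sigma)<\Gamma(\sigma')$ for all $1\leq\sigma'<\sigma$.
\end{lemma}

\begin{proof}
    The logarithm of the expression minimized in \eqref{eq:Gamma} equals $\log p$ at $t=0$. Its derivative $\tau(\sigma)-m_p(t)$ is nondecreasing and eventually positive, which gives the integral formula. Next, $g_\sigma(0)>0$ if and only if $\tau(\sigma)<(p-1)/2$, that is, $\sigma>(p+1)/2$. If this fails, then $g_\sigma$ vanishes identically. If it holds, then $g_{\sigma'}\leq g_\sigma$ everywhere, with strict inequality near $0$.
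\end{proof}

The next lemma collects known facts. Part (b) is the link between slice rank and instability found in \cite{BCC}, and part (c) is the degree count of \cite{EG, CFP}.

\begin{lemma}\label{lem:basic} \
    \begin{enumerate}
        \item[(a)] If $T\neq0$, then $\Phi(T)\geq1$. Also $\Phi(0)=0$.
        \item[(b)] If $|A|=N$ and $T\colon A^3\to K$ has slice rank less than $N$, then $\Phi(T)<N$.
        \item[(c)] If $K$ has characteristic $p$ and $T$ is the restriction of $P_S$ to $A^3$, where $A\subseteq\F_p^n$, then $\Phi(T)\leq\Gamma(|S|)^n$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) Apply the AM--GM inequality to one instance of \eqref{eq:weighting}. If $T=0$, the weights are unconstrained.

    (b) There are subspaces $U_i\subseteq V_i$, of total dimension $r<N$, with
    \begin{align*}
        T\in U_1\otimes V_2\otimes V_3+V_1\otimes U_2\otimes V_3+V_1\otimes V_2\otimes U_3.
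    \end{align*}
    Extend a basis of $U_i$ to one of $V_i$. Give weight $2\ep$ to the vectors in $U_i$ and weight $-\ep$ to the others. For $\ep\geq0$ this is a weighting, of cost $\frac13(re^{2\ep}+(3N-r)e^{-\ep})$. At $\ep=0$ the cost is $N$ and its derivative is $r-N<0$.

    (c) Put $\tau=\tau(|S|)$. The polynomial $P_S$ has total degree at most $3\tau n$. List the monomials in $n$ variables with all exponents less than $p$ in order of nondecreasing degree, and keep those that are not, on $A$, combinations of earlier ones. They form a basis of $K^A$, and every monomial is on $A$ a combination of basis monomials of no larger degree. So for each $t\geq0$, the weights $\la(b)=t(\tau n-\deg b)$ satisfy \eqref{eq:weighting}. Their cost is at most $\big(e^{t\tau}\sum_{j<p}e^{-tj}\big)^n$.
\end{proof}

A weighting defines \emph{filtrations} $F_i^t\coloneqq\Span\{b\in V_i:\la(b)\geq t\}$, $t\in\R$, where $b$ runs over basis vectors. Condition \eqref{eq:weighting} says exactly that
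\begin{align*}
    T\in\sum_{t_1+t_2+t_3\geq0}F_1^{t_1}\otimes F_2^{t_2}\otimes F_3^{t_3}.
\end{align*}
A basis of $V_i$ is \emph{adapted} to the filtration if each $F_i^t$ is spanned by a part of it. Any three adapted bases, with the weights $\la(b)=\max\{t:b\in F_i^t\}$, again form a weighting of $T$, of the same cost.

\section{Reduction to a single coordinate}\label{sec:reduction}

Sections \ref{sec:reduction}--\ref{sec:diff} establish the case $n=1$ of Theorem \ref{thm:block}, from which the general case will follow by induction.

\begin{proposition}\label{prop:one}
    Let $0\in S\subseteq\F_p$, and let $T$ be a block tensor on $\F_p$ with differences in $S$. Then
    \begin{align*}
        \Phi(T)\geq\frac{\Gamma(|S|)}{p}\sum_{x\in\F_p}\Phi(T_x).
    \end{align*}
\end{proposition}

Call a weighting \emph{graded} if each basis vector of each $V_i$ lies in one of the summands $V_{i,x}$. We deduce the proposition from two lemmas, in which $T\neq0$ is as in Proposition \ref{prop:one}.

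\begin{lemma}\label{lem:same}
    Suppose that $K$ has characteristic $p$. For every weighting $\la^0$ of $T$ and every $\eta>0$, there is a graded weighting of cost at most $e^\eta\,\frac{p}{\Gamma(|S|)}\cost(\la^0)$.
\end{lemma}

\begin{lemma}\label{lem:diff}
    Suppose that the characteristic of $K$ is not $p$. For every weighting $\la^0$ of $T$, there is a graded weighting of cost at most $\cost(\la^0)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:one} assuming Lemmas \ref{lem:same} and \ref{lem:diff}]
    Both sides vanish if $T=0$. Otherwise, consider any graded weighting. Its basis vectors in $V_{1,x}$, $V_{2,x}$ and $V_{3,x}$ form a weighting of $T_x$, and the costs of these $p$ weightings add up to the total cost. Thus every graded weighting costs at least $\sum_x\Phi(T_x)$. Apply the relevant lemma, recalling that $\Gamma(|S|)\leq p$. Then let $\eta\to0$ and take the infimum over $\la^0$.
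\end{proof}

Both lemmas use the following criterion.

\begin{lemma}\label{lem:invariant}
    For $i=1,2,3$, let $M_i$ be an operator on $V_i$ that acts on the summands $V_{i,x}$ by distinct scalars. If the filtrations of a weighting satisfy $M_iF_i^t\subseteq F_i^t$ for all $i$ and $t$, then there is a graded weighting of the same cost.
\end{lemma}

\begin{proof}
    The projections onto the $V_{i,x}$ are polynomials in $M_i$, so $F_i^t=\bigoplus_x(F_i^t\cap V_{i,x})$. Choose a basis of each $V_{i,x}$ adapted to the subspaces $F_i^t\cap V_{i,x}$. Together these form an adapted basis of $V_i$.
\end{proof}

\section{Graded weightings over fields of characteristic $p$}\label{sec:same}

In this section $K$ has characteristic $p$, and we write $\sigma=|S|$, $\tau=\tau(\sigma)$ and $g=g_\sigma$. We recall the statement to be proved.

\begin{sameAgain}
    Suppose that $K$ has characteristic $p$. For every weighting $\la^0$ of $T$ and every $\eta>0$, there is a graded weighting of cost at most $e^\eta\,\frac{p}{\Gamma(|S|)}\cost(\la^0)$.
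\end{sameAgain}

\subsection{Powers of four linear forms}

The number $2p-1-\sigma=3\tau$, and with it the threshold, comes from the next lemma. The first half of its proof is classical apolarity, as in \cite{EI}. Rings of this kind in characteristic $p$ were studied by Han and Monsky \cite{HM}.

\begin{lemma}\label{lem:forms}
    Let $1\leq a_1,a_2,a_3\leq p$, and let $H$ be a nonzero homogeneous element of degree $h$ in $K[u,v,w]/(u^{a_1},v^{a_2},w^{a_3})$. If $(u+v+w)H=0$ and $(w-u)^\sigma H=0$, then
    \begin{align*}
        h\geq\min\Big\{\frac{a_1+a_2+a_3-3}{2},\ 2p-1-\sigma\Big\}.
    \end{align*}
\end{lemma}

\begin{proof}
    Put $s=a_1+a_2+a_3$ and $r=s-3-h\geq0$. For a form $f$ of degree $r$, let $\varphi(f)$ be the coefficient of $u^{a_1-1}v^{a_2-1}w^{a_3-1}$ in $fH$. Choosing $f$ complementary to a monomial of $H$ shows that $\varphi\neq0$. Since $\varphi$ kills the multiples of $u+v+w$, we may substitute $v=-u-w$ and regard $\varphi$ as a nonzero functional on the forms of degree $r$ in $K[u,w]$. Set
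    \begin{align*}
        \ell_1=u,\qquad\ell_2=u+w,\qquad\ell_3=w,\qquad\ell_4=w-u,\qquad a_4=\sigma.
    \end{align*}
    Then $\varphi$ kills the multiples of $\ell_k^{a_k}$ for $1\leq k\leq4$. As $p$ is odd, no two of the $\ell_k$ are proportional. For each $k$, fix a linear form $\ell_k'$ independent of $\ell_k$.

    \emph{Case 1: $r<p$.} Define $Q(\ell)\coloneqq\varphi(\ell^r)$ on the two-dimensional space of linear forms. This is a binary form of degree $r$. It is nonzero, because the binomial coefficients $\binom ri$ are nonzero in $K$. In the expansion
    \begin{align*}
        Q(\ell_k+\xi\ell_k')=\sum_{i=0}^r\binom ri\xi^i\,\varphi\big(\ell_k^{r-i}(\ell_k')^i\big),
    \end{align*}
    the terms with $i\leq r-a_k$ vanish. So $Q$ vanishes at $\ell_k$ to order at least $r+1-a_k$, a statement that is also true when this number is negative. Counting the zeros at $\ell_1,\ell_2,\ell_3$ gives $3r+3-s\leq r$. Hence $r\leq(s-3)/2$ and $h\geq(s-3)/2$.

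    \emph{Case 2: $r\geq p$.} Since $a_1,a_3\leq p$, the functional $\varphi$ descends to the degree $r$ part of $R\coloneqq K[u,w]/(u^p,w^p)$. In particular $r\leq2p-2$. Taking the coefficient of $u^{p-1}w^{p-1}$ in a product is a perfect pairing on $R$. So there is a nonzero form $G$, of degree $2p-2-r<p$, such that $\varphi(f)$ is the pairing of $f$ with $G$. The element $\ell_k^{a_k}G$ pairs to zero with every form of degree $r-a_k$, and is therefore zero in $R$.

    In characteristic $p$ we have $(u^p,w^p)=(\ell_k^p,(\ell_k')^p)$. Write $G$ in the variables $\ell_k,\ell_k'$. All its exponents are less than $p$, so $\ell_k^{a_k}G$ can lie in this ideal only if $\ell_k^{p-a_k}$ divides $G$ in $K[u,w]$. These four divisors are pairwise coprime, whence
    \begin{align*}
        2p-2-r=\deg G\geq4p-s-\sigma.
    \end{align*}
    This rearranges to $h=s-3-r\geq2p-1-\sigma$.
\end{proof}

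\subsection{Deforming a weighting}

Let $M_1$, $M_2$ and $M_3$ act on $V_{1,x}$, $V_{2,x}$ and $V_{3,x}$ as multiplication by $x$, $-2x$ and $x$, respectively. We use the same symbols for their actions on the corresponding factors of $V_1\otimes V_2\otimes V_3$. Since $T$ has differences in $S$,
\begin{equation}\label{eq:relations}
    M_i^p=M_i,\qquad(M_1+M_2+M_3)T=0,\qquad\prod_{d\in S}(M_3-M_1-2d)\,T=0.
\end{equation}
For $\de\geq0$, we say that a weighting has \emph{drop at most $\de$} if $M_iF_i^t\subseteq F_i^{t-\de}$ for all $i$ and $t$. Equivalently,
\begin{equation}\label{eq:drop}
    \la(b')\geq\la(b)-\de\qquad\text{whenever $b'$ has nonzero coefficient in $M_ib$.}
\end{equation}

\begin{lemma}\label{lem:step}
    Let $\de>0$, and let $\la$ be a weighting of $T$ with drop at most $\de$. There are bases and a vector $\kappa$ with $\|\kappa\|_\infty\leq p$ such that, for all sufficiently small $\ep>0$, the vector $\la+\ep\kappa$ is a weighting of $T$ in these bases with drop at most $\de-\ep$. Moreover,
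    \begin{equation}\label{eq:derivative}
        \frac{d}{d\ep}\Big|_{\ep=0}\log\cost(\la+\ep\kappa)\leq g(\de).
    \end{equation}
\end{lemma}

\begin{proof}
    \emph{Lowest-order parts.} Let $W_i^t$ be the span of the basis vectors of $V_i$ of weight exactly $t$, so that $V_i=\bigoplus_tW_i^t$. With respect to these decompositions, $M_i$ is a sum of operators that shift weights by amounts at least $-\de$. Let $N_i$ be the part that shifts by exactly $-\de$. Likewise, $T$ is a sum of components of total weight at least $0$. Let $T^\circ$ be the component of weight exactly $0$. Take the parts of \eqref{eq:relations} of weights $-p\de$, $-\de$ and $-\sigma\de$, respectively. Because $\de>0$, we obtain
    \begin{equation}\label{eq:nilpotent}
        N_i^p=0,\qquad(N_1+N_2+N_3)T^\circ=0,\qquad(N_3-N_1)^\sigma T^\circ=0.
    \end{equation}

    \emph{Jordan chains.} A homogeneous nilpotent operator has a Jordan basis of homogeneous vectors. We may therefore change basis within each $W_i^t$ so that the basis of $V_i$ is a disjoint union of chains
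    \begin{align*}
        b,\ N_ib,\ \ldots,\ N_i^{a-1}b,\qquad N_i^ab=0,\qquad1\leq a\leq p.
    \end{align*}
    This changes neither the filtrations nor the vector $\la$. On a chain of length $a$, define
    \begin{align*}
        \kappa(N_i^jb)\coloneqq j-c(a),\qquad c(a)\coloneqq\min\Big\{\frac{a-1}{2},\ \tau\Big\}.
    \end{align*}
    Clearly $\|\kappa\|_\infty\leq p$. Any strict inequality in \eqref{eq:weighting} or \eqref{eq:drop} survives the replacement of $(\la,\de)$ by $(\la+\ep\kappa,\de-\ep)$ for small $\ep$. It remains to check the cases of equality.

    \emph{Equality in \eqref{eq:drop}.} In this case $b'$ has nonzero coefficient in $N_ib$, so $b'=N_ib$ and $\kappa(b')=\kappa(b)+1$. The new weight of $b'$ is then smaller than that of $b$ by exactly $\de-\ep$.

    \emph{Equality in \eqref{eq:weighting}.} In this case $b_1\otimes b_2\otimes b_3$ occurs in $T^\circ$. Suppose that $b_i$ has position $j_i$ in a chain of length $a_i$, with positions counted from $0$. Identify the tensor product of the spans of these three chains with $K[u,v,w]/(u^{a_1},v^{a_2},w^{a_3})$, so that $N_1,N_2,N_3$ act as $u,v,w$. Let $H\neq0$ be the component of $T^\circ$ in this space. Its monomials all have weight $0$, and each step along a chain lowers the weight by $\de>0$. So $H$ is homogeneous of degree $j_1+j_2+j_3$. The $N_i$ preserve the span of every chain, so the last two relations in \eqref{eq:nilpotent} hold for $H$. By Lemma \ref{lem:forms},
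    \begin{align*}
        j_1+j_2+j_3\geq\min\Big\{\sum_{i=1}^3\frac{a_i-1}{2},\ 3\tau\Big\}\geq c(a_1)+c(a_2)+c(a_3).
    \end{align*}
    That is, $\kappa(b_1)+\kappa(b_2)+\kappa(b_3)\geq0$, and \eqref{eq:weighting} is preserved.

    \emph{The cost.} The left side of \eqref{eq:derivative} is the average of $\kappa(b)$ with respect to the masses $e^{\la(b)}$. Along a chain of length $a$ these masses are proportional to $e^{-\de j}$, so the average over that chain is
    \begin{align*}
        m_a(\de)-c(a)=\max\Big\{m_a(\de)-\frac{a-1}{2},\ m_a(\de)-\tau\Big\}\leq\max\{0,\ m_p(\de)-\tau\}=g(\de).
    \end{align*}
    Averaging over the chains proves \eqref{eq:derivative}.
\end{proof}

The bases change each time Lemma \ref{lem:step} is applied, so we use compactness to reach $\de=0$.

\begin{proof}[Proof of Lemma \ref{lem:same}]
    Let $\Omega$ be the set of pairs $(\la,\de)$, with $\de\geq0$, such that in some bases $\la$ is a weighting of $T$ with drop at most $\de$. Conditions \eqref{eq:weighting} and \eqref{eq:drop} depend on the bases only through the positions of the nonzero coefficients of $T$, $M_1$, $M_2$ and $M_3$. There are finitely many possibilities for these positions. Hence $\Omega$ is a finite union of closed polyhedra, and is closed.

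    Choose $\de_0>0$ with $(\la^0,\de_0)\in\Omega$. Let $\Omega'$ be the set of $(\la,\de)\in\Omega$ such that $\de\leq\de_0$,
    \begin{align*}
        \|\la-\la^0\|_\infty\leq p(\de_0-\de),\qquad\text{and}\qquad
        \log\frac{\cost(\la)}{\cost(\la^0)}\leq\int_\de^{\de_0}\Big(g(t)+\frac{\eta}{\de_0}\Big)\,dt.
    \end{align*}
    This set is compact and contains $(\la^0,\de_0)$. Take $(\la,\de)\in\Omega'$ with $\de$ minimal.

    Suppose that $\de>0$, and let $\kappa$ be given by Lemma \ref{lem:step}. Since $g$ is continuous and $\eta>0$, \eqref{eq:derivative} implies that for small $\ep>0$,
    \begin{align*}
        \log\frac{\cost(\la+\ep\kappa)}{\cost(\la)}\leq\int_{\de-\ep}^\de\Big(g(t)+\frac{\eta}{\de_0}\Big)\,dt.
    \end{align*}
    Then $(\la+\ep\kappa,\de-\ep)\in\Omega'$, contrary to minimality. So $\de=0$, which means that each $M_i$ preserves the filtration of $V_i$. By Lemma \ref{lem:invariant} there is a graded weighting of cost $\cost(\la)$. By Lemma \ref{lem:Gamma}, this is at most $e^\eta\,\frac{p}{\Gamma(\sigma)}\cost(\la^0)$.
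\end{proof}

\section{Graded weightings over fields of different characteristic}\label{sec:diff}

We turn to the second lemma. Its proof adapts Kempf's argument for the uniqueness of an optimal filtration \cite{Kempf}, and does not involve the size of $S$.

\begin{diffAgain}
    Suppose that the characteristic of $K$ is not $p$. For every weighting $\la^0$ of $T$, there is a graded weighting of cost at most $\cost(\la^0)$.
\end{diffAgain}

\begin{proof}
    Let $\zeta\in K$ be a primitive $p$-th root of unity. Now let $M_1$, $M_2$ and $M_3$ act on $V_{1,x}$, $V_{2,x}$ and $V_{3,x}$ as multiplication by $\zeta^x$, $\zeta^{-2x}$ and $\zeta^x$. Every progression satisfies $x-2y+z=0$, so $(M_1\otimes M_2\otimes M_3)T=T$.

    As in the previous section, the weight vectors of all weightings of $T$ form a closed set. Hence, among the weightings with $\|\la\|_\infty\leq\|\la^0\|_\infty$, there is one of least cost. Let $F_i^t$ be its filtrations. Applying $M_i$ to its bases gives a second weighting of $T$, with the same weights and with filtrations $M_iF_i^t$.

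    Any two filtrations of a finite-dimensional space have a common adapted basis, by the Bruhat decomposition. In such bases the two weightings are given by vectors $\la$ and $\la'$ of equal cost. Their average satisfies \eqref{eq:weighting} and the same bound on its entries. The cost is strictly convex, so minimality forces $\la=\la'$. Therefore $M_iF_i^t=F_i^t$ for all $i$ and $t$, and Lemma \ref{lem:invariant} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:threshold}, \ref{thm:leading} and \ref{thm:block}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:block}]
    We use induction on $n$, the case $n=0$ being trivial. Group the summands $V_{i,x}$ according to the first coordinate of $x$. Every $d\in\Lead_n(S)$ has $d_1\in S$, so $T$ becomes a block tensor on $\F_p$ with differences in $S$. Denote its diagonal blocks by $T^{(a)}$, $a\in\F_p$. By Proposition \ref{prop:one},
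    \begin{align*}
        \Phi(T)\geq\frac{\Gamma(|S|)}{p}\sum_{a\in\F_p}\Phi(T^{(a)}).
    \end{align*}
    Each $T^{(a)}$ is a block tensor on $\F_p^{n-1}$ whose diagonal blocks are the $T_x$ with $x_1=a$. It has differences in $\Lead_{n-1}(S)$, because $(0,d')\in\Lead_n(S)$ if and only if $d'\in\Lead_{n-1}(S)$. The induction hypothesis, applied to each $T^{(a)}$, finishes the proof.
\end{proof}

Below the threshold, we obtain an extension of Tao's lemma to tensors that are far from diagonal.

\begin{proposition}\label{prop:full}
    Let $0\in S\subseteq\F_p$ with $|S|\leq(p+1)/2$. Every function admissible for $\Lead_n(S)$, over any field, has slice rank $p^n$.
\end{proposition}

\begin{proof}
    The slice rank is at most $p^n$, and extending the field cannot increase it. So we may work over an algebraically closed field. By Lemma \ref{lem:Gamma}, $\Gamma(|S|)=p$. Theorem \ref{thm:block} and Lemma \ref{lem:basic}(a) then give $\Phi(T)\geq p^n$, and Lemma \ref{lem:basic}(b) rules out slice rank less than $p^n$.
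\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
    A function admissible for a set of differences is admissible for every larger set. For $q$ prime, the theorem thus follows from Proposition \ref{prop:full} and the inclusion $S^n\subseteq\Lead_n(S)$.

    For $q=p^r$, identify $\F_q$ with $\F_p^r$ by means of a basis containing $1$. Put $S_0=\{0,1,\ldots,(p-1)/2\}$ and $S=\Lead_r(S_0)$. Then $\{0,1\}\subseteq S$. For each $d\neq0$, exactly one of $d$ and $-d$ lies in $S$, so $|S|=(q+1)/2$. Concatenating coordinates identifies $\F_q^n$ with $\F_p^{rn}$, and $S^n\subseteq\Lead_{rn}(S_0)$. Proposition \ref{prop:full} gives slice rank $p^{rn}=q^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leading}]
    Let $K=\overline{\F}_p$, and let $T$ be the restriction to $A^3$ of the polynomial $P_S$ in \eqref{eq:CFP}. Its nonzero entries are the progressions in $A$ with difference in $S^n$. By hypothesis, these differences all lie in $\Lead_n(S\setminus C)$. Moreover $T_x\neq0$ for each $x\in A$. Apply Theorem \ref{thm:block} with $S\setminus C$ in place of $S$, together with parts (a) and (c) of Lemma \ref{lem:basic}. This gives
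    \begin{align*}
        \Big(\frac{\Gamma(|S|-|C|)}{p}\Big)^n|A|\leq\Phi(T)\leq\Gamma(|S|)^n,
    \end{align*}
    which is the asserted bound. Finally, $\gamma<1$ by Lemma \ref{lem:Gamma}, since $|S|>(p+1)/2$ and $C$ is nonempty.
\end{proof}

\end{document}
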